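\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\kbar}{\bar k}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{A determinant proof of Levin's theorem\\ on points of bounded degree on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin deduced from Vojta's inequality a finiteness theorem for rational and integral points of bounded degree on a curve in a product of two curves. We give a short proof in which the deduction needs only Riemann--Roch and one determinant. The key observation is that if the sections of a line bundle $L$ span the residue field of a point, then the arithmetic discriminant of the point is at most $2h_L+O(1)$. The proof also weakens Levin's numerical hypothesis.
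\end{abstract}

\section{Introduction}

Curves are smooth, projective and geometrically irreducible. Let $C$ be a curve of genus $g$ over a number field $k$. Let $S$ be a finite set of places of $k$, which we may assume contains the archimedean ones. Let $D$ be a reduced effective divisor of degree $r\ge 0$ on $C$, defined over $k$. If $D\neq 0$, a set $T\subset C(\kbar)\setminus\Supp D$ is \emph{$(D,S)$-integral} if, in some affine embedding of $C\setminus\Supp D$, the coordinates of its points are integral over $\cO_{k,S}$. If $D=0$, every subset of $C(\kbar)$ is $(D,S)$-integral. The \emph{degree} of a point $P$ is $[k(P):k]$.

For $i=1,2$, let $\phi_i\colon C\to C_i$ be a nonconstant morphism of degree $d_i$ to a curve of genus $g_i$. Assume that $(\phi_1,\phi_2)\colon C\to C_1\times C_2$ is birational onto its image.

\begin{theorem}[Levin {\cite[Theorem 2]{Le07}}]\label{levin}
Let $\nu$ be a positive integer such that
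\begin{equation}\label{old}
\begin{split}
2g-2+r>\max\{&2(\nu+g_1-1)d_1,\ 2(\nu+g_2-1)d_2,\\
&(\nu+2g_1-2)d_1+(\nu+2g_2-2)d_2\}.
\end{split}
\end{equation}
Then every $(D,S)$-integral set of points of degree at most $\nu$ is finite. In particular, if \eqref{old} holds with $r=0$, then $C$ has only finitely many points of degree at most $\nu$.
\end{theorem}

\paragraph{Previous work.}
For $\nu=1$ and $C_1=C_2=\PP^1$, Theorem~\ref{levin} gives the theorems of Siegel and Faltings, so some deep Diophantine input is unavoidable. Levin's input, and ours, is Vojta's inequality \cite{Vo92}, a \emph{lower} bound for the arithmetic discriminant $d_a(P)$ on any curve. The work lies in finding a suitable \emph{upper} bound for $d_a(P)$.

For points with $k(P)=k(\phi_1(P))$, this was done by Vojta \cite{Vo91,Vo92} when $C_1=\PP^1$, and by Song and Tucker \cite{ST99,ST01} in general. Levin's proof uses their finiteness theorem for such points. For the remaining points it combines:
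\begin{enumerate}
\item the Song--Tucker upper bound for $d_a$, which rests on the arithmetic Hodge index theorem;
\item the inequality $d_a(P)\le d_a(\phi_1(P))+d_a(\phi_2(P))+O(1)$ on compatible regular models of the three curves, whose finite part is proved with differents and conductors of Gorenstein orders;
\item Silverman's distribution relation for Weil functions, for the archimedean part of that inequality.
\end{enumerate}
I know of no other proof of the full theorem. For $r>0$, Levin \cite{Le16} later characterized the curves with infinitely many integral points of degree at most $\nu$ over some number field. That work uses the theorems of Faltings and Vojta on abelian and semiabelian varieties, and does not cover $r=0$.

\paragraph{What is new.}
Our proof uses neither the Song--Tucker finiteness theorem nor any of the items 1--3. They are replaced by one estimate, Lemma~\ref{det}: if the values at $P$ of the sections of a line bundle $L$ span $k(P)$, then $d_a(P)\le 2h_L(P)+O(1)$. Riemann--Roch supplies such line bundles on $C_1$ and $C_2$, and multiplying sections supplies one on $C$. No model of $C_1$ or $C_2$, and no discriminant on them, is needed. At no extra cost the argument proves a stronger statement.

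\begin{theorem}\label{main}
The conclusion of Theorem~\ref{levin} holds provided that
\begin{align}
2g-2+r&>2(\nu+g_i-1)d_i &&\text{for } i=1,2,\label{one}\\
2g-2+r&>2(a+g_1-1)d_1+2(b+g_2-1)d_2 &&\text{for integers } a,b\ge2,\ ab\le\nu.\label{two}
\end{align}
\end{theorem}

In \eqref{two} we have $2a\le\nu$ and $2b\le\nu$. Hence \eqref{old} implies \eqref{one} and \eqref{two}, and Theorem~\ref{main} contains Theorem~\ref{levin}.

\paragraph{Sources of the ideas.}
Bounding an ordinary discriminant by a height through a determinant goes back to Mahler \cite{Ma} and Silverman \cite{Si}; see also Roy and Thunder \cite{RT}. Determinants of sections are compared with Green's functions in Faltings \cite{Fa}. Lemma~\ref{det} applies these ideas to $d_a$. The three cases in Section~\ref{proof} are a variant of Levin's.

\section{Vojta's inequality}

We use absolute logarithmic Weil heights, their additivity, and Northcott's theorem. Let $R$ be the ring of integers of $k$, and fix a regular projective model $X$ of $C$ over $R$.

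For $P\in C(\kbar)$ put $F=k(P)$ and $n=[F:k]$. The closure of $P$ in $X$ is $E_P=\Spec A$, where $A$ is an $R$-order in $F$. Each embedding $\sigma\colon k\to\C$ has $n$ extensions $\sigma_1,\dots,\sigma_n$ to $F$. They give distinct points $\sigma_1P,\dots,\sigma_nP$ on the compact Riemann surface $C_\sigma$.

For a full $R$-lattice $\Lambda\subset F$, let $\delta(\Lambda)$ be the absolute norm of its discriminant ideal over $R$. As usual,
\begin{equation}\label{lattice}
\delta(\Lambda)=[\Lambda':\Lambda]^2\,\delta(\Lambda')\ \text{ if }\Lambda\subset\Lambda',
\qquad
\delta\Bigl(\bigoplus_{i=1}^n Rx_i\Bigr)=\prod_\sigma\bigl|\det(\sigma_jx_i)\bigr|^2 .
\end{equation}

The arithmetic discriminant $d_a(P)$ is the Arakelov intersection number $E_P\cdot(\omega_{X/R}+E_P)$ divided by $[F:\Q]$. Like Levin, we use it in the explicit form given by the adjunction formula \cite[Ch.~IV, Theorem 5.3]{La}, which the reader may take as the definition:\footnote{The number $\delta(A)$ is often written in terms of the trace dual $W$ of $A$. Local dual bases show that $\delta(A)=[W:A]$. Since $W$ is invertible here, this is also the index $[A:W^{-1}]$ used in \cite[\S3]{Le07}.}
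\begin{equation}\label{da}
[F:\Q]\,d_a(P)=\log\delta(A)+2\sum_\sigma\sum_{i<j}\lambda_\sigma(\sigma_iP,\sigma_jP).
\end{equation}
Here $\lambda_\sigma$ is a fixed symmetric Green's function. We need only that it is a Weil function for the diagonal of $C_\sigma\times C_\sigma$: locally it is $-\log|f|$ plus a continuous function, where $f$ is a local equation of the diagonal.

\begin{vojta}[{\cite{Vo92}}]
Let $K$ be a canonical divisor and $H$ an ample divisor on $C$. Let $\nu\ge1$ and $\epsilon>0$. For all $P\in C(\kbar)\setminus\Supp D$ of degree at most $\nu$,
\[
m_S(D,P)+h_K(P)\le d_a(P)+\epsilon h_H(P)+O(1).
\]
\end{vojta}

On a $(D,S)$-integral set $T$, the proximity function $m_S(D,P)$ equals $h_D(P)+O(1)$, because the places outside $S$ contribute a bounded amount to $h_D$ \cite[Lemma 1.4.1]{Vo87}. So for $P\in T$ of degree at most $\nu$,
\begin{equation}\label{V}
h_{K+D}(P)\le d_a(P)+\epsilon h_H(P)+O(1).
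\end{equation}

\section{The proof}\label{proof}

\begin{definition}
A line bundle $L$ on a curve $Y$ over $k$ \emph{spans} a point $P\in Y(\kbar)$ if the evaluation map $H^0(Y,L)\to L|_P$ is surjective. Here the fibre $L|_P$ is a one-dimensional vector space over $k(P)$. Equivalently, once $L$ is trivialized near $P$, the values of its global sections span $k(P)$ over $k$.
\end{definition}

\begin{lemma}\label{det}
Let $L$ be a line bundle on $C$. For all points $P$ spanned by $L$,
\[
d_a(P)\le 2h_L(P)+O(1).
\]
\end{lemma}

\begin{proof}
Since $X$ is regular, $L$ extends to a line bundle $\cL$ on $X$. Fix hermitian metrics on the bundles $L_\sigma$, and a basis of $H^0(C,L)$ consisting of global sections of $\cL$. If $L$ spans $P$, then some members $s_1,\dots,s_n$ of this basis restrict to a $k$-basis of $L|_P$. There are finitely many such subsets, so we may regard $n$ and $s_1,\dots,s_n$ as fixed. Consider the section
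\[
\Phi(z_1,\dots,z_n)=\det\bigl(s_i(z_j)\bigr)
\]
of $L\boxtimes\dots\boxtimes L$ on $C^n$, with the product metrics.

\emph{Upper bound for $\Phi$.} The section $\Phi$ vanishes on each of the distinct prime divisors $\{z_i=z_j\}$, $i<j$. So it is locally divisible by the product of their equations. Since $C_\sigma^n$ is compact,
\begin{equation}\label{upper}
\log\|\Phi(z_1,\dots,z_n)\|+\sum_{i<j}\lambda_\sigma(z_i,z_j)\le O(1)
\end{equation}
for all distinct $z_1,\dots,z_n\in C_\sigma$.

\emph{Lower bound for $\Phi$.} Identify $L|_P$ with $F$ by sending $s_1(P)$ to $1$. The values $s_i(P)$ become a $k$-basis $x_1=1,x_2,\dots,x_n$ of $F$. The invertible $A$-module $M=H^0(E_P,\cL|_{E_P})$ becomes a lattice in $F$ that contains every $x_i$, and hence contains $A$. As $h_L$ we may take the standard height attached to the metrized bundle $\cL$, namely\footnote{The index is unchanged if $A$ and $M$ are replaced by $\cO_F$ and $M\cO_F$, since $[M\cO_F:M]=[\cO_F:A]$ for an invertible $A$-module $M$.}
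\[
[F:\Q]\,h_L(P)=\log[M:A]-\sum_\sigma\sum_j\log\|s_1(\sigma_jP)\|.
\]
By \eqref{lattice} and the inclusion $\bigoplus Rx_i\subset M$,
\[
\delta(A)=[M:A]^2\,\delta(M)\le[M:A]^2\prod_\sigma\bigl|\det(\sigma_jx_i)\bigr|^2 .
\]
Since $\|\Phi(\sigma_1P,\dots,\sigma_nP)\|=|\det(\sigma_jx_i)|\prod_j\|s_1(\sigma_jP)\|$, this says that
\begin{equation}\label{lower}
\log\delta(A)\le 2[F:\Q]\,h_L(P)+2\sum_\sigma\log\|\Phi(\sigma_1P,\dots,\sigma_nP)\|.
\end{equation}
Substitute \eqref{lower} into \eqref{da} and apply \eqref{upper}.
\end{proof}

\begin{lemma}\label{RR}
Let $Y$ be a curve of genus $\gamma$ over a number field $k$, and let $\Sigma\subset Y(k)$ be a set of $2\gamma+\nu$ points. Every point $Q\in Y(\kbar)$ of degree $m\le\nu$ is spanned by $\cO_Y(G)$ for some effective divisor $G$ of degree $m+\gamma-1$ supported on $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the $m$ conjugates of $Q$. By Riemann--Roch, $h^0(K_Y+Z)=m+\gamma-1$. Start with $G=0$. A nonzero section of $\cO_Y(K_Y+Z-G)$ has at most $2\gamma-2+m$ zeros, so it does not vanish at some $y\in\Sigma$. Replacing $G$ by $G+y$ lowers $h^0(K_Y+Z-G)$ by exactly one. After $m+\gamma-1$ steps we have $h^0(K_Y+Z-G)=0$. By Serre duality $H^1(Y,\cO_Y(G-Z))=0$, so $H^0(Y,\cO_Y(G))\to\cO_Y(G)|_Z$ is surjective.
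\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be a $(D,S)$-integral set of points of degree at most $\nu$. Replacing $k$ by a finite extension, and $S$ by the places above it, preserves the hypotheses. So we may assume that all the data are defined over $k$, and that $C_i(k)$ contains a set $\Sigma_i$ of $2g_i+\nu$ points. Since $(\phi_1,\phi_2)$ is birational onto its image, after discarding finitely many points we have
\[
k(P)=k(Q_1,Q_2)\quad\text{for all }P\in T,\qquad\text{where } Q_i=\phi_i(P).
\]

Given $P\in T$, put $k'=k(Q_1)$, $a=[k':k]$ and $b=[k(P):k']$, so that $ab\le\nu$. Apply Lemma~\ref{RR} to $Q_1$ over $k$, and to $Q_2$ over $k'$. We obtain line bundles $L_i=\cO_{C_i}(G_i)$, with $G_i$ effective and supported on $\Sigma_i$, and
\[
\deg L_1=a+g_1-1,\qquad \deg L_2=b+g_2-1.
\]
Both are defined over $k$, and they belong to finite sets independent of $P$. Trivialize $L_i$ over $k$ near $Q_i$. The values at $Q_1$ of $H^0(C_1,L_1)$ span $k'$ over $k$. Since $H^0$ commutes with field extension, the values at $Q_2$ of $H^0(C_2,L_2)$ span $k(P)$ over $k'$. Hence the products of these values span $k(P)$ over $k$. It follows that $P$ is spanned by
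\[
L=\begin{cases}
\phi_1^*L_1 & \text{if } b=1,\\
\phi_2^*L_2 & \text{if } a=1 \text{ and } b\ge 2,\\
\phi_1^*L_1\otimes\phi_2^*L_2 & \text{if } a,b\ge2.
\end{cases}
\]
We have $2\deg L<2g-2+r$, by \eqref{one} in the first two cases and by \eqref{two} in the third.

Only finitely many $L$ occur, so it suffices to show that each of them spans finitely many points of $T$. The class $H=K+D-2L$ has positive degree, so it is ample. For $P\in T$ spanned by $L$, inequality \eqref{V} with $\epsilon=\frac12$ and Lemma~\ref{det} give
\[
h_{K+D}(P)\le 2h_L(P)+\tfrac12h_H(P)+O(1).
\]
Thus $h_H(P)\le O(1)$. By Northcott's theorem there are only finitely many such points of degree at most $\nu$. This proves Theorem~\ref{main}, and with it Theorem~\ref{levin}.
\end{proof}

\begin{remark}
Theorem~\ref{main} is strictly stronger than Theorem~\ref{levin}. Let $C_1$ and $C_2$ have genus $2$, and let $N_i$ be a line bundle of degree $5$ on $C_i$. Let $C$ be a smooth member of the very ample system $|N_1\boxtimes N_2|$. Then $d_1=d_2=5$, and $2g-2=70$ by adjunction. For $r=0$ and $\nu=5$, the right side of \eqref{old} is $70$, so Theorem~\ref{levin} does not apply. The right sides of \eqref{one} and \eqref{two} all equal $60$, so $C$ has only finitely many points of degree at most $5$.
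\end{remark}

\end{document}
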